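\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\id}{id}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Eisworth's coloring theorem]{A short proof of Eisworth's coloring theorem for successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{successors of singular cardinals, scales, minimal walks, club guessing}
\subjclass{03E02}

\begin{abstract}
Eisworth used a scale and minimal walks to color the pairs from the successor of a singular cardinal so that almost every color, in the sense of a club-guessing ideal, is realized on rectangles drawn from any large disjoint family of small sets. We give a short, self-contained proof of his theorem in its full form. The elementary submodels, Skolem hulls and auxiliary scale lemmas of the earlier proofs are replaced by one choice function and one supremum.
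\end{abstract}
\maketitle

\section{Introduction}

In the notation of Erd\H{o}s, Hajnal, and Rado~\cite{ehr}, the relation
\begin{equation}
\label{square}
\lambda\nrightarrow[\lambda]^2_\sigma
\end{equation}
means that some $F:[\lambda]^2\rightarrow\sigma$ maps $[A]^2$ onto $\sigma$ for every $A\subs\lambda$ of size~$\lambda$. Todor\v{c}evi\'{c}~\cite{minimal} proved (\ref{square}) with $\sigma=\lambda$ for all successors of regular cardinals. As far as we know, the corresponding problem for successors of singular cardinals is unsolved. Much of the work on it concerns the following stronger property, introduced by Shelah~\cite{cardarith}.

\begin{defn}
The principle $\pr_1(\lambda,\lambda,\sigma,\kappa)$ asserts that there is an $F:[\lambda]^2\rightarrow\sigma$ with this property: for each sequence $\langle t_\alpha:\alpha<\lambda\rangle$ of pairwise disjoint members of $[\lambda]^{<\kappa}$ and each color in $\sigma$, there are $\alpha<\beta$ such that $F$ takes only that color on $t_\alpha\times t_\beta$.
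\end{defn}

Let $\lambda=\mu^+$ with $\mu$ singular. The main theorem of Eisworth's paper~\cite[Theorem~2]{note} says that a certain explicit $c:[\lambda]^2\rightarrow\lambda$ witnesses $\pr_1(\lambda,\lambda,\lambda,\cf(\mu))$, except that each family $\langle t_\alpha:\alpha<\lambda\rangle$ may miss a set of colors lying in a club-guessing ideal. The theorem also controls the function $\Gamma$ derived from the scale. Our purpose is to give a simpler proof of this result, stated below as Theorem~\ref{main}, for the same coloring and with the same quantifiers.

Most of the work in~\cite{note} goes into controlling $\Gamma$. The proof first shows that a scale is unbounded at two consecutive coordinates simultaneously, and applies this to a second scale built from a thinned-out family. It then uses a chain of elementary submodels and two nested Skolem hulls, whose characteristic functions are compared by a lemma of Baumgartner~\cite{jb}. The same tools appear in~\cite{819}, and Rinot~\cite{rinot} uses the hull argument at a single coordinate. The most streamlined treatment we know is Eisworth's later ``$\Gamma$~lemma''~\cite[Lemma~4.1]{coloring}, applied in~\cite{idealized}. It separates the scale from the walks, but its proof still uses the thinning, the second scale, the two-coordinate lemma, three models, and both hulls.

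We need none of these. We choose in advance one member of the family for each request that some member can meet, where a request consists of lower bounds on its position and on two scale coordinates. A single supremum bounds the later coordinates of the chosen sets. No unboundedness lemma is required, because \emph{any} member of the family that lies high enough meets all the requests we make. The theorem then follows by the pigeonhole principle.

The overall plan remains Eisworth's. Lemma~\ref{walk} is a rearrangement of~\cite[Lemma~15]{note}, which he describes as implicit in Shelah's work. The statement of Lemma~\ref{scale}, including the use of coordinates $i$ and $i+1$, is a version of his $\Gamma$~lemma, and the cardinality count in its proof is the one behind Baumgartner's lemma. Our contribution is the direct proof of Lemma~\ref{scale} and the short deduction of the theorem. Neither uses any quoted result.

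\section{Preliminaries}

Throughout, $\mu$ is a singular cardinal, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. The quantifiers $\forall^*$ and $\exists^*$ stand for ``for all sufficiently large'' and ``for unboundedly many''. This section contains only the definitions needed to state the theorem.

\medskip
\noindent{\sf Guessing clubs}
\smallskip

Let $S\subs\{\delta<\lambda:\cf(\delta)=\kappa\}$ be stationary, and let $\bar{C}=\langle C_\delta:\delta\in S\rangle$ with each $C_\delta$ club in $\delta$. Write $\acc(C_\delta)$ for the set of limit points of $C_\delta$ below $\delta$. Let $I_\delta$ be the ideal on $C_\delta$ generated by the sets
\begin{equation}
\label{generators}
\{\gamma\in C_\delta:\gamma\in\acc(C_\delta)\text{ or }\gamma\leq\epsilon\text{ or }\cf(\gamma)\leq\theta\}\qquad(\epsilon<\delta,\ \theta<\mu),
\end{equation}
and put $\bar{I}=\langle I_\delta:\delta\in S\rangle$.

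\begin{defn}
A set $A\subs\lambda$ belongs to $\id_p(\bar{C},\bar{I})$ if there is a club $E\subs\lambda$ such that $A\cap E\cap C_\delta\in I_\delta$ for all $\delta\in S\cap E$. The pair $(\bar{C},\bar{I})$ is \emph{$S$-good} if $\sup_{\delta\in S}|C_\delta|<\mu$ and, for every club $E\subs\lambda$, there are stationarily many $\delta\in S$ with $E\cap C_\delta\notin I_\delta$.
\end{defn}

The last clause says that the ideal $\id_p(\bar{C},\bar{I})$ is proper. Shelah showed that $S$-good pairs exist when $\kappa$ is uncountable; see~\cite[Theorem~2]{819}.

\medskip
\noindent{\sf Minimal walks}
\smallskip

A \emph{$C$-sequence} $\bar{e}=\langle e_\alpha:\alpha<\lambda\rangle$ assigns to each $\alpha$ a closed cofinal set $e_\alpha\subs\alpha$; in particular $\alpha\in e_{\alpha+1}$. For $\alpha<\beta$, Todor\v{c}evi\'{c}'s \emph{walk from $\beta$ to $\alpha$} starts at $\beta$ and steps from $\xi$ to $\min(e_\xi\setminus\alpha)$ until it reaches $\alpha$. The finite set of ordinals it visits, including $\alpha$ and $\beta$, is denoted $\tr(\alpha,\beta)$.

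\begin{defn}
\label{swallow}
The $C$-sequence $\bar{e}$ \emph{swallows} $(\bar{C},\bar{I})$ if for every $\alpha<\lambda$ we have $|e_\alpha|<\mu$, and $C_\delta\subs e_\alpha$ for all $\delta\in S\cap e_\alpha$.
\end{defn}

By a construction of Shelah, every $S$-good pair is swallowed by some $C$-sequence \cite[Lemma~13]{note}. The bound $|e_\alpha|<\mu$ is part of that lemma. It is not repeated in the list of assumptions preceding Theorem~2 of~\cite{note}, but the proof there uses it, and the theorem is false without it (see Section~\ref{final}).

\medskip
\noindent{\sf Scales}
\smallskip

For ordinal-valued functions on $\kappa$, write $f<^*g$ if $(\forall^*i<\kappa)[f(i)<g(i)]$.

\begin{defn}
A \emph{scale} $(\vec{\mu},\vec{f})$ for $\mu$ consists of an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum $\mu$, and a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $(\prod_{i<\kappa}\mu_i,<^*)$. For $\alpha\leq\beta<\lambda$ we put
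\begin{equation}
\Gamma(\alpha,\beta)=\sup\{i<\kappa:f_\beta(i)\leq f_\alpha(i)\}.
\end{equation}
\end{defn}

Thus $\Gamma(\alpha,\beta)<\kappa$ if $\alpha<\beta$, while $\Gamma(\alpha,\alpha)=\kappa$. Every singular cardinal has a scale, by Shelah's~\cite[Chapter~II]{cardarith}.

\section{Preliminary results}

We prove one lemma about walks and one about scales. The first confines the early steps of many walks to one small set $u$.

\begin{lem}
\label{walk}
Suppose $\bar{e}$ swallows $(\bar{C},\bar{I})$. Let $\delta\in S$, let $t\subs(\delta,\lambda)$ have size less than $\kappa$, and put
\[
u=\bigcup_{\xi\in t}\tr(\delta,\xi)\setminus\{\delta\},
\]
so that $t\subs u\subs(\delta,\lambda)$ and $|u|<\kappa$. There are $\epsilon<\delta$ and $\theta<\mu$ with the following property. If $\gamma\in C_\delta$, $\gamma>\epsilon$, and $\cf(\gamma)>\theta$, then for all sufficiently large $\zeta<\gamma$, every walk from a member of $t$ to $\zeta$ stays in $u$ until it arrives at $\gamma$.
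\end{lem}

\begin{proof}
Put
\[
Z=\bigcup_{\xi\in u}e_\xi,\qquad \theta=|Z|+\aleph_0,\qquad
\epsilon=\sup\{\sup(e_\xi\cap\delta):\xi\in u,\ \delta\notin e_\xi\}.
\]
Each $e_\xi$ is closed and of size less than $\mu$, and $|u|<\kappa=\cf(\mu)=\cf(\delta)$. Hence $\theta<\mu$ and $\epsilon<\delta$. If $\gamma$ is as in the statement, then $\sup(Z\cap\gamma)<\gamma$.

Suppose $\sup(Z\cap\gamma)<\zeta<\gamma$, and consider the step toward $\zeta$ from some $\xi\in u$. The set $e_\xi$ misses $[\zeta,\gamma)$. If $\delta\in e_\xi$, then $\gamma\in C_\delta\subs e_\xi$, so the step leads to $\gamma$. If $\delta\notin e_\xi$, then $e_\xi$ also misses $[\gamma,\delta]$, so the step leads to $\min(e_\xi\setminus\delta)$, which is in $u$. The walk must eventually leave $u$, and it can do so only at $\gamma$.
\end{proof}

The second lemma finds sets $t_\alpha$ for which $\Gamma$ is constant on $t_\alpha\times u$ but differs on $t_\alpha\times\{\gamma\}$.

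\begin{lem}
\label{scale}
Let $(\vec{\mu},\vec{f})$ be a scale for $\mu$, and let $\langle t_\alpha:\alpha<\lambda\rangle$ be a sequence of pairwise disjoint members of $[\lambda]^{<\kappa}$. There is a club $E\subs\lambda$ with the following property. If $\gamma<\delta$ are in $E$ and $u\in[\lambda\setminus\delta]^{<\kappa}$, then for all sufficiently large $i<\kappa$ and every $\rho<\gamma$ there is an $\alpha$ such that $\{\alpha\}\cup t_\alpha\subs(\rho,\gamma)$ and
\begin{equation}
\label{pattern}
\Gamma(\zeta,\xi)=i\quad\text{and}\quad\Gamma(\zeta,\gamma)>i\qquad\text{for all $\zeta\in t_\alpha$ and $\xi\in u$.}
\end{equation}
\end{lem}

\begin{proof}
Call the sets $\{\alpha\}\cup t_\alpha$ \emph{blocks}. An ordinal belongs to $\{\alpha\}\cup t_\alpha$ for at most two values of $\alpha$, so there are blocks with arbitrarily large minimum. For $i<\kappa$, $\eta,\nu<\mu$, and $\rho<\lambda$, choose a block $w(i,\eta,\nu,\rho)$ all of whose members $\zeta$ satisfy
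\begin{equation}
\label{request}
\zeta>\rho,\qquad f_\zeta(i)\geq\eta,\qquad f_\zeta(i+1)\geq\nu.
\end{equation}
If there is no such block, let $w(i,\eta,\nu,\rho)=\emptyset$.

For each $\gamma<\lambda$ fix a cofinal set $R_\gamma\subs\gamma$ of size less than $\mu$, and define
\[
h_\gamma(j)=\sup\{f_\zeta(j):\zeta\in w(i,\eta,f_\gamma(i+1),\rho)\text{ for some }i<j,\ \eta<\mu_i,\ \rho\in R_\gamma\}
\]
for $j<\kappa$. Once $\mu_j>|R_\gamma|$, fewer than $\mu_j$ ordinals $\zeta$ occur here, because $\mu_j$ is regular and exceeds $\kappa$ and each $\mu_i$ with $i<j$. So $h_\gamma(j)<\mu_j$ for all large $j$, and there is a $b(\gamma)<\lambda$ with $h_\gamma<^*f_{b(\gamma)}$.

Let $E$ be the set of limit ordinals $\delta<\lambda$ such that, for each $\rho<\delta$, we have $b(\rho)<\delta$ and all the sets $w(i,\eta,\nu,\rho)$ are included in $\delta$. There are at most $\mu$ such sets for each $\rho$, so $E$ is club.

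Now let $\gamma$, $\delta$, and $u$ be given, and take any block $s$ lying above $u\cup\{\gamma\}$. Since $b(\gamma)<\delta$, each of the inequalities
\begin{equation}
\label{eventual}
h_\gamma(j)<f_\xi(j)<f_{\zeta}(j),\qquad f_\gamma(j)<f_{\zeta}(j)\qquad(\xi\in u,\ \zeta\in s)
\end{equation}
holds for all large $j$. There are fewer than $\kappa$ of them, so they eventually hold simultaneously. Fix any $i$ such that (\ref{eventual}) holds for all $j\geq i$, and put
\[
\eta=\min\{f_\zeta(i):\zeta\in s\}<\mu_i,\qquad\nu=f_\gamma(i+1).
\]

Let $\rho<\gamma$; by increasing it we may assume $\rho\in R_\gamma$. The members of $s$ satisfy (\ref{request}), so $w(i,\eta,\nu,\rho)$ is a block, say $\{\alpha\}\cup t_\alpha$. It lies above $\rho$ by (\ref{request}) and below $\gamma$ because $\gamma\in E$. For $\zeta\in t_\alpha$ and $\xi\in u$ we have
\[
f_\xi(i)<\eta\leq f_\zeta(i)\qquad\text{and}\qquad f_\zeta(j)\leq h_\gamma(j)<f_\xi(j)\ \text{ for all }j>i,
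\]
so $\Gamma(\zeta,\xi)=i$. Finally, $f_\gamma(i+1)=\nu\leq f_\zeta(i+1)$, so $\Gamma(\zeta,\gamma)>i$.
\end{proof}

\section{The main theorem}

The setting for this section is that of~\cite[Section~4]{note}.

\medskip
\noindent{\sf Assumptions}
\begin{itemize}
\item $\mu$ is singular, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$.
\item $S\subs\{\delta<\lambda:\cf(\delta)=\kappa\}$ is stationary and $(\bar{C},\bar{I})$ is $S$-good.
\item Walks are taken along a $C$-sequence $\bar{e}$ that swallows $(\bar{C},\bar{I})$.
\item $\Gamma$ is computed from a scale $(\vec{\mu},\vec{f})$ for $\mu$.
\end{itemize}

\begin{defn}[Eisworth]
For $\alpha<\beta<\lambda$, let $c(\alpha,\beta)$ be the first ordinal $\xi$ on the walk from $\beta$ to $\alpha$ with $\Gamma(\alpha,\xi)\neq\Gamma(\alpha,\beta)$.
\end{defn}

Such a $\xi$ exists, since the walk ends at $\alpha$ and $\Gamma(\alpha,\alpha)=\kappa$.

\begin{thm}[Eisworth]
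\label{main}
Let $\langle t_\alpha:\alpha<\lambda\rangle$ be a sequence of pairwise disjoint members of $[\lambda]^{<\kappa}$. Then every $\gamma<\lambda$ outside a set in $\id_p(\bar{C},\bar{I})$ satisfies
\begin{equation}
\label{goal}
(\exists^*\beta<\lambda)(\forall^*i<\kappa)(\exists^*\alpha<\gamma)(\forall\zeta\in t_\alpha)(\forall\xi\in t_\beta)
\bigl[c(\zeta,\xi)=\gamma\wedge\Gamma(\zeta,\xi)=i\bigr].
\end{equation}
\end{thm}

\begin{proof}
Let $E$ be the club from Lemma~\ref{scale}, and fix $\delta\in S\cap E$. We must show that the set of $\gamma\in E\cap C_\delta$ for which (\ref{goal}) fails belongs to $I_\delta$.

At most $\mu$ of the sets $t_\beta$ meet $\delta+1$. For each of the others, Lemma~\ref{walk} gives a set $u_\beta\supseteq t_\beta$ and a pair $(\epsilon,\theta)\in\delta\times\mu$. There are only $\mu$ possible pairs, so one pair $(\epsilon,\theta)$ serves for all $\beta$ in an unbounded set $B\subs\lambda$. By (\ref{generators}), it is enough to verify (\ref{goal}) for $\gamma\in E\cap C_\delta$ with $\gamma>\epsilon$ and $\cf(\gamma)>\theta$.

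Fix such a $\gamma$ and any $\beta\in B$, and apply Lemma~\ref{scale} to $\gamma$, $\delta$, and $u_\beta$. For all large $i<\kappa$ and every $\rho<\gamma$, we obtain an $\alpha$ with $\{\alpha\}\cup t_\alpha\subs(\rho,\gamma)$ that satisfies (\ref{pattern}) with $u=u_\beta$. If $\rho$ is large enough, then by Lemma~\ref{walk} the walk from any $\xi\in t_\beta$ to any $\zeta\in t_\alpha$ stays in $u_\beta$ until it arrives at $\gamma$. The function $\Gamma(\zeta,\cdot)$ equals $i$ on $u_\beta$ and exceeds $i$ at $\gamma$. Therefore $\Gamma(\zeta,\xi)=i$ and $c(\zeta,\xi)=\gamma$. As $\rho<\gamma$ can be taken arbitrarily large, this proves (\ref{goal}).
\end{proof}

As in~\cite{note}, one obtains the following result from Chapter~III of~\cite{cardarith}.

\begin{cor}[Shelah]
If $\lambda$ can be partitioned into $\sigma$ sets, none of which is in $\id_p(\bar{C},\bar{I})$, then $\pr_1(\lambda,\lambda,\sigma,\kappa)$ holds.
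\end{cor}

\begin{proof}
Let $\pi:\lambda\rightarrow\sigma$ describe the partition. Given $\langle t_\alpha:\alpha<\lambda\rangle$, each piece contains some $\gamma$ satisfying (\ref{goal}), and then $c$ is constantly $\gamma$ on $t_\alpha\times t_\beta$ for some $\alpha<\gamma<\beta$. Hence $\pi\circ c$ is the required coloring.
\end{proof}

\section{Final comments}
\label{final}

The proof gives slightly more than Theorem~\ref{main} states. For each $\delta\in S\cap E$, a single unbounded set of indices $\beta$ works for $I_\delta$-almost all $\gamma\in E\cap C_\delta$ at once. The sets $t_\beta$ may also be taken from a second disjoint family, with no change to $E$. We never used that $(\bar{C},\bar{I})$ is $S$-good; that hypothesis serves to make the ideal proper and to guarantee that $\bar{e}$ exists.

The bound $|e_\alpha|<\mu$ in Definition~\ref{swallow} cannot be omitted. The $C$-sequence $e_\alpha=\alpha$ meets the other requirement, but its walks have one step, so $c(\alpha,\beta)=\alpha$. With $t_\alpha=\{\alpha\}$, no $\gamma$ then satisfies (\ref{goal}).

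Lemma~\ref{scale} makes no reference to walks or club guessing, and it applies when $\kappa=\omega$ as well. Taking $u=t_\beta$ for large $\beta$, it yields Shelah's theorem~\cite[Chapter~II]{cardarith} that $\pr_1(\lambda,\lambda,\kappa,\kappa)$ holds: compose $\Gamma$ with a map $\kappa\rightarrow\kappa$ that takes each value unboundedly often. If the last inequality in (\ref{request}) is made strict, the same proof gives $f_\gamma(i+1)<f_\zeta(i+1)$, and it already shows that the supremum defining $\Gamma(\zeta,\xi)$ is attained. These are the conclusions of the $\Gamma$~lemma of~\cite{coloring}. That lemma concerns models $M_0\in M_1\in M_2$ with the scale and the family in $M_0$, and it follows by choosing $E\in M_0$ and setting $\gamma=M_0\cap\lambda$ and $\delta=M_2\cap\lambda$. The argument given here can therefore replace that lemma in~\cite{coloring} and~\cite{idealized}.

\end{document}
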